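\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\ei}{\mathtt{ei}}
\newcommand{\es}{\mathtt{es}}
\newcommand{\mb}{\overline m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{The sharp logarithmic lag of F-KPP fronts in a random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the front of the F-KPP equation in a bounded, stationary and mixing potential with the front of its linearization, the parabolic Anderson model. Drewitz and Schmitz proved that the lag between them is at most $C\ln t$ if the speed $v_0$ exceeds a critical value $v_c$. We determine the constant: the lag divided by $\ln t$ converges in probability to $2\gamma(\beta)/\mu_0$, where $\gamma$ is the Mallein--Mi\l o\'s exponent of Brownian motion above a quenched Brownian wall. Almost surely the lag is at least $c\ln t$ at all large times, but the convergence is not almost sure when the fronts fluctuate diffusively. If the spectrum of the linearized operator reaches the supremum of the potential, we also find the exact range of the logarithmic law. It persists at $v_0=v_c$, whereas for $v_0<v_c$ the lag is $t^{1-o(1)}$ along a sequence of times.
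\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The homogeneous equation}
Start $w_t=\frac12w_{xx}+w(1-w)$ and its linearization $u_t=\frac12u_{xx}+u$ from $\one_{(-\infty,0]}$, and let $m(t)$ and $\mb(t)$ be the points where $w$ and $u$ equal $1/2$. Bramson's theorem \cite{Br} and a Gaussian computation give
\[
m(t)=\sqrt2\,t-\frac3{2\sqrt2}\ln t+O(1),\qquad \mb(t)=\sqrt2\,t-\frac1{2\sqrt2}\ln t+O(1).
\]
The lag $\mb(t)-m(t)$ is thus $\frac1{\sqrt2}\ln t+O(1)$. The denominator $\sqrt2$ is the spatial decay rate ahead of the front. The numerator is twice the exponent $1/2$ of the probability that Brownian motion stays above a flat wall, counted once for each end of the time interval. The purpose of this article is to find the corresponding formula in a random medium.

\subsection{The randomized equation and its linearization}
For a random potential $\xi=(\xi(x))_{x\in\R}$ on $(\Omega,\F,\p)$, consider
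\begin{align}
w_t&=\tfrac12w_{xx}+\xi(x)F(w),& w(0,\cdot)&=w_0,\tag{F-KPP}\label{KPP}\\
u_t&=\tfrac12u_{xx}+\xi(x)u,& u(0,\cdot)&=u_0.\tag{PAM}\label{PAM}
\end{align}
We fix levels $\varepsilon\in(0,1)$ and $M>0$ and define the fronts
\[
m(t):=\sup\{x:w(t,x)\ge\varepsilon\},\qquad \mb(t):=\sup\{x:u(t,x)\ge M\}.
\]
Both move at the same deterministic speed $v_0$. Under a condition (VEL), which asks $v_0$ to exceed a critical velocity, Drewitz and Schmitz \cite{DS} showed that almost surely
\begin{equation}\label{eq:DS}
-C\le\mb(t)-m(t)\le C\ln t\quad\text{for all large }t.
\end{equation}
They left open the sharp prefactor and the behavior for $v_0<v_c$.

\subsection{Summary of results}
We sharpen \eqref{eq:DS} in three ways.
\begin{enumerate}
\item The ratio $(\mb(t)-m(t))/\ln t$ converges in probability, and we identify the limit; see Theorem~\ref{th:main}.
\item The lower bound $-C$ in \eqref{eq:DS} can be replaced by $c\ln t$. The ratio has, in general, no almost sure limit; see Theorem~\ref{th:as}.
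\item If the spectrum reaches the supremum of $\xi$, the lag is of logarithmic order in probability if and only if $v_0\ge v_c$; see Theorems~\ref{th:main} and~\ref{th:sub}.
\end{enumerate}

\subsection{Further notation}\label{sec:notation}
The non-linearity satisfies the standard conditions of \cite{DS}:
\begin{equation}\tag{SC}\label{SC}
\begin{gathered}
F\in C^1([0,1]),\quad F(0)=F(1)=0,\quad 0<F(w)\le w\ \text{ on }(0,1),\\
F'(0)=1,\quad F'(1)<0,\quad \limsup_{w\downarrow0}(1-F'(w))/w<\infty.
\end{gathered}
\end{equation}
The initial conditions are measurable, bounded and non-negative, vanish on $(0,\infty)$ and do not vanish almost everywhere; moreover $w_0\le1$. Solutions are understood in the Feynman-Kac sense.

The potential is stationary and has H\"older continuous paths. The essential infimum $\ei$ and essential supremum $\es$ of $\xi(0)$ satisfy $0<\ei\le\es<\infty$. Write $\F_I:=\sigma(\xi(x):x\in I)$ and $\F^y:=\F_{[y,\infty)}$. We assume that there is a non-increasing $\psi:[0,\infty)\to[0,\infty]$, with $\sum_{k\ge k_1}\psi(k)<\infty$ for some $k_1\in\N$, such that
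\begin{equation}\tag{MIX}\label{MIX}
|\p(A\cap A')-\p(A)\p(A')|\le\psi(r)\p(A)\p(A'),\qquad A\in\F_{(-\infty,x]},\ A'\in\F^{x+r}.
\end{equation}
These assumptions are in force throughout, and they cover the setting of \cite{DS}.

Let $\Lambda(I)$ be the top Dirichlet eigenvalue of $\mathcal H:=\frac12\partial_x^2+\xi$ on a bounded interval $I$. By ergodicity, $\lambda_*:=\lim_n\Lambda([0,n])=\sup_I\Lambda(I)\in[\ei,\es]$ is deterministic. Let $B$ be a Brownian motion started at $y$ under $P_y$, with expectation $E_y$ and hitting times $H_x$. For $\lambda>\lambda_*$, and also for $\lambda=\es$, define $\Phi_\lambda$ by $\Phi_\lambda(0)=0$ and
\[
\Phi_\lambda(y)-\Phi_\lambda(x):=-\ln E_y\Big[\exp\Big\{\int_0^{H_x}(\xi(B_s)-\lambda)\dd s\Big\}\Big],\qquad x\le y.
\]
The function $\mu(\lambda):=\E[\Phi_\lambda(1)]$ is increasing, strictly concave and at most $\sqrt{2\lambda}$. We extend it to $\lambda_*$ by continuity, and derivatives at $\lambda_*$ are taken from the right. Let $\lambda_0$ be the minimizer of $\lambda/\mu(\lambda)$ on $[\lambda_*,\infty)$, and put
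\[
\Phi:=\Phi_{\lambda_0},\qquad\mu_0:=\mu(\lambda_0),\qquad v_0:=\frac{\lambda_0}{\mu_0},\qquad v_c:=\frac1{\mu'(\lambda_*)}.
\]
The G\"artner--Freidlin theorem (\cite{GF}, \cite[Section 7.6]{Fr}; see also \cite{BN}) states that
\begin{equation}\label{eq:LLN}
m(t)/t\to v_0\qquad\p\text{-a.s.}
\end{equation}
By concavity, $v_0>v_c$ holds if and only if $\lambda_0>\lambda_*$, and
\begin{equation}\label{eq:crit}
\lambda_0\mu'(\lambda_0)=\mu_0\qquad\text{whenever }v_0\ge v_c.
\end{equation}

In the notation of \cite{DS} one has $\mu(\lambda)=-L(\es-\lambda)$, and the critical velocity there is $1/\mu'(\es)\ge v_c$. Hence (VEL) implies $v_0>v_c$, and the two conditions coincide if $\lambda_*=\es$. This last identity holds whenever $\xi$ stays close to $\es$ on arbitrarily long intervals. In \cite{DS} it is asserted for all potentials, as the value of the Lyapunov exponent at velocity zero. We keep it as a hypothesis where it is needed, since it fails for potentials made of narrow, well separated bumps (cf.\ the proof of Proposition~\ref{prop:examples}(b)).

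\subsection{The logarithmic regime}
Our main result holds under the condition
\begin{equation}\tag{LOG}\label{LOG}
v_0>v_c,\qquad\text{or}\qquad v_0=v_c\ \text{ and }\ \lambda_*=\es.
\end{equation}
Its statement uses the following theorem of Mallein and Mi\l o\'s \cite[Theorem 1.1]{MM1}. Let $B,B'$ be independent standard Brownian motions. For each $\beta\ge0$ there is a number $\gamma(\beta)$ such that, for all $0\le b_1<b_2\le\infty$,
\begin{equation}\label{eq:MM}
-\frac{\ln P\big(1+B_s\ge\beta B'_s\ \forall s\le T,\ B_T-\beta B'_T\in(b_1\sqrt T,b_2\sqrt T)\,\big|\,B'\big)}{\ln T}\longrightarrow\gamma(\beta)
\end{equation}
almost surely and in $L^1$ as $T\to\infty$. Furthermore, $\gamma(\beta)>\gamma(0)=1/2$ for $\beta>0$.

In our problem the wall is $W(x):=\Phi(x)-\lambda_0\,\partial_\lambda\Phi_\lambda(x)|_{\lambda=\lambda_0}$, which is centered by \eqref{eq:crit}. Set
\[
\varsigma^2:=\lambda_0^2\,|\mu''(\lambda_0)|,\qquad
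\beta^2:=\lim_{n\to\infty}\frac{\Var W(n)}{\varsigma^2n},\qquad
\sigma^2:=\lim_{n\to\infty}\frac{\Var\Phi(n)}n.
\]
Lemma~\ref{le:env} shows that under \eqref{LOG} these quantities exist and are finite, and that $\varsigma>0$. The diffusive fluctuations of both fronts are carried by the explicit centering
\[
x_t:=\min\{k\in\N:\Phi(k)\ge\lambda_0t\}.
\]

\begin{theorem}\label{th:main}
Assume \eqref{LOG}. As $t\to\infty$, in $\p$-probability,
\[
\frac{x_t-\mb(t)}{\ln t}\to\frac1{2\mu_0},\qquad
\frac{x_t-m(t)}{\ln t}\to\frac{1+4\gamma(\beta)}{2\mu_0},\qquad\text{and thus}\qquad
\frac{\mb(t)-m(t)}{\ln t}\to\frac{2\gamma(\beta)}{\mu_0}.
\]
\end{theorem}

For $\xi\equiv1$ we have $\mu_0=\sqrt2$ and $\beta=0$, which gives Bramson's constants. If $\xi$ is non-constant, $\lambda_*=\es$ and $v_0>v_c$, then $\beta>0$ and $\sigma>0$ by Proposition~\ref{prop:examples}. The prefactor of the lag is then strictly larger than the value $1/\mu_0$ suggested by the homogeneous case.

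The next theorem concerns all large times simultaneously. Its second part shows that the mode of convergence in Theorem~\ref{th:main} cannot be improved. The hypothesis $\sigma>0$ is the non-degeneracy condition of the invariance principles in \cite{DS}.

\begin{theorem}\label{th:as}
Assume $v_0>v_c$.
\begin{enumerate}[(a)]
\item $\p$-a.s., $\displaystyle\liminf_{t\to\infty}\frac{\mb(t)-m(t)}{\ln t}\ge\frac1{2\sqrt{2(\lambda_0-\ei)}}$.
\item If $\sigma>0$, then $\p$-a.s.\ the ratio $(\mb(t)-m(t))/\ln t$ does not converge.
\end{enumerate}
\end{theorem}

\subsection{The regime $v_0<v_c$}
Below the critical velocity, the upper bound in \eqref{eq:DS} fails by almost a full power of $t$.

\begin{theorem}\label{th:sub}
Assume $\lambda_*=\es$ and $v_0<v_c$, and let $\delta>0$. Then
\[
\limsup_{t\to\infty}\p\big(\mb(t)-m(t)\ge t^{1-\delta}\big)>0,
\]
and $\p$-a.s.\ the set of times $t$ with $\mb(t)-m(t)\ge t^{1-\delta}$ is unbounded.
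\end{theorem}

All three cases $v_0>v_c$, $v_0=v_c$ and $v_0<v_c$ occur among Poissonian potentials with $\lambda_*=\es$; see Section~\ref{sec:remarks}.

\subsection{Discussion and previous results}
The upper bound in \eqref{eq:DS} was first obtained for a lattice model by \v Cern\'y and Drewitz \cite{CD}. In the other direction, \v Cern\'y, Drewitz and Schmitz \cite{CDS} constructed potentials for which the transition zone of $w$ has logarithmic width along a sequence of times. In periodic media the logarithmic delay keeps its homogeneous form \cite{HNRR}. Tightness of the maximum of the associated branching process around its median was proved in \cite{CDO}, and without (VEL) in \cite{CDa}. These tightness results do not locate the median.

Two works are especially close to Theorem~\ref{th:main}. Mallein and Mi\l o\'s \cite{MM2} found the exponent $\frac12+2\gamma$ for branching random walk in an environment that is i.i.d.\ in \emph{time}. Kriechbaum \cite{Kr} treated branching random walk on $\Z$ with i.i.d.\ branching rates in \emph{space}, under (VEL). He centers the first passage time to $n$, up to a tight error, by an expression containing $\ln p_n$, where $p_n$ is the probability that a Gaussian process stays above the lattice analogue of $W$. This is more precise than our error term $o(\ln t)$, but the size of the correction is given there only as $O(\ln n)$.

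We borrow several ideas from these sources. The tilted hitting times and the wall $W$ come from \cite{CD,DS}. Cutting a barrier event into three pieces is classical and is used in \cite{MM2,Kr}. Gaussian coupling on geometric scales appears in \cite{Kr}, and atypical stretches of logarithmic length are used in \cite{CDS}.

Our argument differs in two respects. First, \eqref{MIX} provides no polynomial rate in the invariance principle for $W$. We therefore use blocks with a fixed ratio of scales and need only weak convergence and moment bounds, which also lets us reach $v_0=v_c$. Second, we use no branching process and no second moment computation. Instead we insert the upper bound for $w$ into the Feynman-Kac formula to obtain the lower bound, for every $F$ satisfying \eqref{SC}.

Theorem~\ref{th:sub} has a different cause. For $v_0<v_c$, the solution $u$ keeps growing in the most favorable region behind the front, and this growth determines $\mb(t)$. The solution $w$ has already saturated there.

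We do not identify the almost sure lower and upper limits in Theorem~\ref{th:as}, and we do not treat potentials with both $v_0\le v_c$ and $\lambda_*<\es$.

\subsection{Notational conventions}
The constants $c,C\in(0,\infty)$ are deterministic and may change from line to line. An event holds \emph{w.h.p.}\ if its $\p$-probability tends to one. We use $O_\p$ and $o_\p$ in their usual sense, $\|\cdot\|_p$ is the norm of $L^p(\p)$, and $\theta_x\xi:=\xi(x+\cdot)$. We enlarge $k_1$ so that $\psi(k_1)\le1/2$. Then \eqref{MIX} gives
\begin{equation}\label{eq:half}
\p(A\mid\F_{(-\infty,x]})\ge\tfrac12\p(A),\qquad A\in\F^{x+k_1}.
\end{equation}

\section{Some technical tools}

\subsection{Comparison with the homogeneous equation}
\begin{lemma}\label{le:spread}
Let $f=u$ and $h>0$, or let $f=w$ and $h\in(0,1)$. There are $c,C$ such that the following holds for all $t\ge1$ and $x\in\R$.
\begin{enumerate}[(a)]
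\item $f(t,0)\ge c$, and $f(t+s,y)\ge cf(t,x)$ whenever $s\in[1,2]$ and $|y-x|\le1$.
\item If $f(t,x)\ge\rho$ with $\rho\in(0,1]$, then $f(t+s,y)\ge h$ whenever $s\ge C(1+\ln(1/\rho))$ and $|y-x|\le cs$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\mathcal P_s$ the heat semigroup, we have $f(t,\cdot)\le e^{\es}\mathcal P_1f(t-1,\cdot)$ and $f(t+s,\cdot)\ge\mathcal P_{1+s}f(t-1,\cdot)$. Comparing the two kernels gives the second claim in (a). For $u$, the other claims follow from $u(t+s,\cdot)\ge e^{\ei s}\mathcal P_su(t,\cdot)$.

For $w$, compare with the equation with non-linearity $\ei F$. Multiples of $e^{\ei s/4}\cos(\sqrt{\ei/2}\,(y-x))$, restricted to the central arch of the cosine, are subsolutions as long as they are small. So within time $C(1+\ln(1/\rho))$ the solution exceeds a fixed constant on a fixed interval around $x$. From then on it converges to $1$ on a linearly growing interval, by \cite{AW}. The same comparison gives $w(t,0)\ge c$.
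\end{proof}

\subsection{Change of measure}
Call $\lambda$ \emph{admissible} if $\lambda>\lambda_*$, or if $\lambda=\lambda_*=\es$ and $\xi$ is non-constant. Constant potentials have $v_c=0$, so $\lambda_0$ is admissible in all three theorems. For admissible $\lambda$ put
\[
a(x):=\Phi_\lambda'(x),\qquad g(x):=2\int_x^\infty e^{-2(\Phi_\lambda(y)-\Phi_\lambda(x))}\dd y.
\]
These are stationary, and $a(x)$, $g(x)$ are $\F^x$-measurable. Let $Q_x$ denote the law of, and the expectation for, the diffusion $\mathrm dX=\mathrm dB-a(X)\dd s$ started at $x$. Its passage times $\tau_k:=H_{k-1}-H_k$, $k\le x$, are independent, and their laws do not depend on $x$. We write $Q$ for the joint law of $(\tau_k)_{k\in\Z}$ given $\xi$. The following lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{le:env}
Let $\lambda$ be admissible and $1\le p<\infty$.
\begin{enumerate}[(a)]
\item We have $a'=a^2-2(\lambda-\xi)$ and $g'=2ag-2$. Moreover $|a|\le\sqrt{2(\lambda-\ei)}$, $g\ge c$, $\|g(0)\|_p<\infty$, and $\Phi_\lambda(y)-\Phi_\lambda(x)\ge-C$ for $y\ge x$.
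\item We have $Q[\tau_1]=\int_0^1g=\partial_\lambda\Phi_\lambda(1)$ and $\Var_Q(\tau_1)=-\partial^2_\lambda\Phi_\lambda(1)$, with $\p$-expectations $\mu'(\lambda)$ and $-\mu''(\lambda)$. Moreover $\E\, Q[\tau_1^p]<\infty$, $Q(\tau_1\le1)\ge c$, and $Q(\tau_1\ge r)\ge c_r>0$ for every $r$.
\item Let $U_k$ be the integral over $[k,k+1]$ of a fixed linear combination of $a-\mu(\lambda)$ and $g-\mu'(\lambda)$. Then
\[
U_k=D_k+\Theta_{k+1}-\Theta_k,\qquad\E[D_k\mid\F^{k+1}]=0,
\]
where $D_k,\Theta_k$ are stationary, $\F^k$-measurable and in $L^p$. The partial sums of $(U_k)$, in either direction, satisfy the functional central limit theorem with variance $\E[D_0^2]\ge0$, and $\|U_1+\dots+U_n\|_p\le C_p\sqrt n$.
\item If $\lambda>\lambda_*$, then $\Phi_\lambda(y)-\Phi_\lambda(x)\ge c(y-x)-C$ for $y\ge x$. In this case $g$, $Q[\tau_1^p]$, $D_k$, $\Theta_k$ and $\Phi_\lambda(r)-\E[\Phi_\lambda(r)\mid\F_{[0,r]}]$ are bounded by deterministic constants, and all constants are locally uniform in $\lambda$.
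\end{enumerate}
\end{lemma}

The diffusion has scale density $e^{2\Phi_\lambda}$ and speed density $2e^{-2\Phi_\lambda}$. Hence for $f\ge0$ and $-\infty\le y\le x$,
\begin{equation}\label{eq:green}
Q_x\Big[\int_0^{H_y}f(X_s)\dd s\Big]=2\int_y^x\int_z^\infty e^{-2(\Phi_\lambda(z')-\Phi_\lambda(z))}f(z')\dd z'\dd z.
\end{equation}

From now on $\lambda=\lambda_0$ unless stated otherwise. Define
\[
Z(t,x):=\Phi(x)-\lambda_0t,
\]
and, when a solution is evaluated at time $t$, write $Z_r:=Z(t-r,X_r)$. By the equation for $a$ and Girsanov's theorem, the density of $Q_x$ with respect to $P_x$ up to time $s$ is $\exp\{\int_0^s(\xi(B_r)-\lambda_0)\dd r+\Phi(x)-\Phi(B_s)\}$. For a stopping time $T\le t$, the Feynman-Kac formulas therefore become
\begin{align}
u(t,x)e^{Z(t,x)}&=Q_x\big[u(t-T,X_T)e^{Z_T}\big],\label{eq:FKu}\\
w(t,x)e^{Z(t,x)}&=Q_x\big[e^{-\int_0^T\mathcal K(t-r,X_r)\dd r}\,w(t-T,X_T)e^{Z_T}\big].\label{eq:FKw}
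\end{align}
Here $\mathcal K:=\xi\,(1-F(w)/w)$, and \eqref{SC} gives $0\le\mathcal K\le Cw$. Taking $T=t$ and using $\Phi\le C$ on $(-\infty,0]$, we obtain
\begin{equation}\label{eq:apriori}
u(t,x)\le Ce^{-Z(t,x)},\qquad w(t,x)\le\min\{1,Ce^{-Z(t,x)}\}.
\end{equation}

\subsection{The environment seen from the front}
The ergodic theorem gives $x_t/t\to v_0$ a.s. Since $x_t$ depends on $\xi$, we need to know that the environment around it is typical.

\begin{lemma}\label{le:contig}
If $\p(\xi\in A_t)\to0$, then $\p(\theta_{x_t}\xi\in A_t)\to0$.
\end{lemma}
\begin{proof}
Let $\bar a$ be the bound on $|a|$, so that $0\le Z(t,x_t)\le\bar a$. Let $G_K$ be the set of environments with $\Phi(j)>\bar a$ for all $j\ge K$. By stationarity,
\[
\p(\theta_{x_t}\xi\in A_t,\ \xi\in G_K)=\E\big[\one_{\{\xi\in A_t\}}\,\#\{k\in\N:\theta_{-k}\xi\in G_K,\ x_t(\theta_{-k}\xi)=k\}\big].
\]
If $k<k'$ are both counted, then $-\Phi(-k)$ and $-\Phi(-k')$ lie in $[\lambda_0t,\lambda_0t+\bar a]$, which forces $k'-k<K$. So the left-hand side is at most $K\p(\xi\in A_t)$. Finally, $\p(\xi\in G_K)\to1$ as $K\to\infty$.
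\end{proof}

Together with the ergodic theorem, the lemma shows that for each $\delta>0$, w.h.p.,
\begin{equation}\label{eq:slope}
|Z(t,x_t+y)-\mu_0y|\le\delta(|y|+\ln t)\qquad\text{for all }y\in\R.
\end{equation}

\subsection{Sums of independent variables}\label{sec:sums}
We assume \eqref{LOG} from here to the end of Section~\ref{sec:log}, and abbreviate $\gamma:=\gamma(\beta)$. Along the hitting times, $Z$ is a random walk with $Q$-independent steps
\[
Y_k:=Z_{H_{k-1}}-Z_{H_k}=\lambda_0\tau_k-\big(\Phi(k)-\Phi(k-1)\big),\qquad Q[Y_k]=W(k-1)-W(k).
\]
A \emph{block} consists of $N$ consecutive terms of $(Y_k)$ or of $(-Y_k)$, read in either direction. For a given block we write $S_j$ for the partial sums, $f_j:=Q[S_j]$ and $V_j:=\Var_Q(S_j)$. We write $\Sigma_p$ for the sum of the $p$-th centered absolute $Q$-moments of its steps. By Lemma~\ref{le:env}, every step has variance at least $c$, and deterministic blocks satisfy $\E[V_N]=\varsigma^2N$ and $\E[\Sigma_p]\le C_pN$.

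We use three classical results. The Kolmogorov--Rogozin inequality \cite{Pe} and Lemma~\ref{le:env}(b) give
\begin{equation}\label{eq:KR}
\sup_zQ(S_N\in[z,z+L])\le CL/\sqrt N,\qquad L\ge1.
\end{equation}
By the Berry--Esseen inequality \cite{Pe}, for every $K$ there is $L_K$ such that, for $N\ge L_K^2$,
\begin{equation}\label{eq:BE}
Q(S_N\in[z,z+L_K])\ge N^{-1/2}\quad\text{if }V_N+\Sigma_3\le KN\text{ and }|z-f_N|\le K\sqrt N.
\end{equation}
Sakhanenko's theorem \cite{Sa} provides, for each $p>2$, a coupling with a Brownian motion $B$ such that
\begin{equation}\label{eq:Sak}
Q\Big(\max_{j\le N}|S_j-f_j-B_{V_j}|>y\Big)\le C_p\Sigma_p\,y^{-p},\qquad y>0.
\end{equation}

\section{The front of the PAM}

\begin{proposition}\label{prop:PAM}
We have $Z(t,\mb(t))/\ln t\to-1/2$ in probability. If $v_0>v_c$, the convergence is almost sure.
\end{proposition}
\begin{proof}
We begin with an upper bound. By \eqref{eq:FKu}, \eqref{eq:green} and Lemma~\ref{le:env}(a), almost surely
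\[
\int_0^\infty e^{-\lambda_0s}u(s,0)\dd s\le C\int_{-\infty}^0\int_z^0e^{2\Phi(z)-\Phi(z')}\dd z'\dd z\le C\int_{-\infty}^0|z|e^{\Phi(z)}\dd z<\infty.
\]
By Lemma~\ref{le:spread}(a), the sum $\mathcal C(\xi):=\sum_{j\ge0}\sup_{s\in[j,j+1]}e^{-\lambda_0s}u(s,0)$ is finite too. Apply \eqref{eq:FKu} with $T=H_0\wedge t$, and split according to the integer part of $t-H_0$. Then \eqref{eq:KR} yields
\begin{equation}\label{eq:PAMup}
u(t,x)e^{Z(t,x)}\le C\,\mathcal C(\xi)\,x^{-1/2},\qquad t>0,\ x\ge1.
\end{equation}

Now let $\delta>0$, and let $k$ be the least positive integer with $Z(t,k)\ge-(\frac12+\delta)\ln t$. Then $k/t\to v_0$ and $Z(t,k)=-(\frac12+\delta)\ln t+O(1)$. It suffices to show that $u(t,k)\ge M$. Indeed, this gives $\mb(t)\ge k$, hence $Z(t,\mb(t))\ge Z(t,k)-C$, while \eqref{eq:PAMup} at $x=\mb(t)$ gives $Z(t,\mb(t))\le-(\frac12-o(1))\ln t$.

Under $Q_k$, the variable $Z_{H_0}=-\lambda_0(t-H_0)$ has mean $Z(t,k)-W(k)=O_\p(\sqrt t)$. By \eqref{eq:BE}, w.h.p.\ $Q_k(1\le t-H_0\le\ln\ln t)\ge k^{-1/2}$. So \eqref{eq:FKu} and Lemma~\ref{le:spread}(a) give $u(t,k)\ge t^{\delta-o(1)}$ w.h.p.

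Suppose that $v_0>v_c$. By Lemma~\ref{le:env}(c),(d), Azuma's maximal inequality and the Borel--Cantelli lemma along powers of two, a.s.\ $|W(k)|\le\sqrt k(\ln k)^{1/4}$ for large $k$. The function $\lambda\mapsto\Phi_\lambda(k)-\lambda t$ has derivative $(Z(t,k)-W(k))/\lambda_0$ at $\lambda_0$, and near $\lambda_0$ its second derivative lies in $[-Ck,-ck]$. It therefore has a critical point $\lambda'=\lambda_0+o(1)$, where its value is at most $Z(t,k)+C\sqrt{\ln k}$. For the diffusion with parameter $\lambda'$ started at $k$, the time $H_0$ has mean exactly $t$. Using \eqref{eq:FKu} and \eqref{eq:BE} with this parameter, we get that a.s.\ for large $t$,
\[
u(t,k)\ge ck^{-1/2}e^{\lambda't-\Phi_{\lambda'}(k)}\ge t^{\delta-o(1)}.\qedhere
\]
\end{proof}

\section{Barrier estimates}

\subsection{The quenched exponent}
The next proposition carries \eqref{eq:MM} over to our walk.

\begin{proposition}\label{prop:barrier}
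Consider a deterministic block of length $n\to\infty$, and let $\delta>0$.
\begin{enumerate}[(a)]
\item There is $\alpha>0$ such that w.h.p.\ $Q(S_j\ge-n^\alpha\ \forall j\le n)\le n^{-\gamma+\delta}$.
\item W.h.p.\ $Q\big(S_j\ge j^{1/3}-\ln\ln n\ \forall j\le n,\ S_n\in[2\varsigma\sqrt n,3\varsigma\sqrt n]\big)\ge n^{-\gamma-\delta}$.
\end{enumerate}
\end{proposition}

Part (b) requires a lower bound that remains useful when the wall is rough. For a block of length $N$, set
\[
\omega:=\max_{0\le i<j\le N}\frac{|f_j-f_i|}{N^{1/6}(j-i)^{1/3}},\qquad\Gamma:=(1+\omega)^6(1+V_N/N).
\]
By Lemma~\ref{le:env}(b),(c) and Kolmogorov's continuity criterion, every moment of $\Gamma$ is bounded uniformly over deterministic blocks.

\begin{lemma}\label{le:tube}
Let $A\ge1$, $p>2$, $|z|\le A\sqrt N$ and $0<\eta\le1/A$. Then
\[
Q\Big(\max_{j\le N}\Big|S_j-\frac{jz}N\Big|\le\frac{\sqrt N}A,\ |S_N-z|\le\eta\sqrt N\Big)\ge\eta e^{-C_A\Gamma}-C_p\Sigma_p(\eta\sqrt N)^{-p}.
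\]
\end{lemma}

We prove the lemma after deducing the proposition from it.

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We write the proof for $\varsigma=1$; in general, one applies the same argument to $S/\varsigma$. Fix a large integer $R$, and consider a deterministic block whose length divided by $r$ tends to $R-1$ as $r\to\infty$. By stationarity, Lemma~\ref{le:env}(c) and the ergodic theorem, $s\mapsto f_{\lfloor rs\rfloor}/\sqrt r$ converges in law to $-\beta B'$, while $V_{\lfloor rs\rfloor}/r\to s$ uniformly and $\Sigma_3r^{-3/2}\to0$ in probability. By \eqref{eq:Sak}, it follows that
\begin{equation}\label{eq:weak}
\begin{gathered}
\text{the $Q$-law of }(S_{\lfloor rs\rfloor}/\sqrt r)_{s}\text{ converges in $\p$-distribution}\\
\text{to the conditional law of }(B_s-\beta B'_s)_{s\le R-1}\text{ given }B'.
\end{gathered}
\end{equation}
The same holds for the Gaussian walk $G_j:=f_j+B_{V_j}$. The events used below are continuity sets for the limit: given $B'$, the endpoint has no atoms and the minimum has no negative atoms. We write $\epsilon_R$ for quantities that tend to zero as $R\to\infty$.

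(a) We may assume $\delta<\gamma$. Choose $\alpha>0$ so small that $(\gamma(1-\alpha)-2\alpha)(1-2\alpha)>\gamma-\delta$. Take $p>(\gamma+3)/\alpha$ in \eqref{eq:Sak}. Since $\Sigma_p\le n^2$ w.h.p., the probability in question is at most $Cn^{-\gamma-1}$ plus that of
\[
\mathcal A:=\{G_j\ge-2n^\alpha\ \forall j\le n\}.
\]
Put $r_i:=R^i\lceil4n^{2\alpha}\rceil$, and let $J$ be maximal with $r_J\le n$, so that $R^J\ge n^{1-2\alpha}/(5R)$. Call $i\in\{0,\dots,J-1\}$ \emph{high} if $G_{r_i}>\sqrt{r_i}\ln R$, and \emph{low} otherwise.

We first exclude that many indices are high. W.h.p.\ $V_{r_i}\le2r_i$ for all $i$, by the ergodic theorem. By Markov's inequality, $\sum_{i<J}|f_{r_i}|/\sqrt{r_i}\le\frac12\alpha J\ln R$ outside an event of $\p$-probability $C/(\alpha\ln R)$. For any fixed set $\mathcal I$ of indices, the centered Gaussian variable $\sum_{i\in\mathcal I}B_{V_{r_i}}/\sqrt{r_i}$ has variance at most $\sum_{i,i'<J}2R^{-|i-i'|/2}\le6J$. A union bound over $\mathcal I$ gives, for large $R$,
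\[
Q(\text{more than $\alpha J$ indices are high})\le2^J\exp\{-\alpha^2(\ln R)^2J/48\}\le R^{-\gamma J}.
\]

On $\mathcal A$, every low index $i$ satisfies $G_j-G_{r_i}\ge-(1+\ln R)\sqrt{r_i}$ for $r_i\le j\le r_{i+1}$. These events are independent; denote their probabilities by $p_i$. By \eqref{eq:weak} and Brownian scaling, $p_i$ converges in law, uniformly in $i$, to
\[
P\big(1+B_s\ge\beta B'_s\ \forall s\le T\,\big|\,B'\big),\qquad T:=(R-1)/(1+\ln R)^2.
\]
By Harris' inequality, adding the condition $B_T>\beta B'_T$ multiplies this probability by a factor between $P(B_T>\beta B'_T\mid B')$ and $1$, and the law of the former does not depend on $T$. So \eqref{eq:MM} gives $\E[(\gamma+\ln p_i/\ln R)^+]\le\epsilon_R+o(1)$. Outside an event of $\p$-probability $\epsilon_R/\alpha+o(1)$ we thus have $\sum_{i<J}(\gamma+\ln p_i/\ln R)^+\le\alpha J$. Summing over the possible sets of low indices, we conclude that
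\[
Q(\mathcal A)\le R^{-\gamma J}+2^JR^{-\gamma(1-\alpha)J+\alpha J}.
\]
If $R^\alpha\ge2$, this is $o(n^{-\gamma+\delta})$. The exceptional $\p$-probabilities vanish as $n\to\infty$ and then $R\to\infty$.

(b) Put $r_i:=\lfloor nR^{-i}\rfloor$, and let $J$ be maximal with $nR^{-J}\ge\ln\ln n$. For $i<J$, with $r:=r_{i+1}$ and $r':=r_i$, define
\[
q_i:=Q\big(S_j-S_r\ge-\sqrt r\ \ \forall j\in[r,r'],\ S_{r'}-S_r\in(2.1\sqrt{r'},2.5\sqrt{r'})\big).
\]
If this event occurs and $S_r\in[2\sqrt r,3\sqrt r]$, then $S_{r'}\in[2\sqrt{r'},3\sqrt{r'}]$ and $S_j\ge\sqrt r\ge j^{1/3}$ on $[r,r']$, for large $R$ and $n$. On the initial block we ask that $S_{r_J}\in[2\sqrt{r_J},3\sqrt{r_J}]$ and $S_j\ge-\sqrt{r_J}$ for $j\le r_J$. This implies $S_j\ge j^{1/3}-\ln\ln n$ there, and by Lemma~\ref{le:tube} it has w.h.p.\ probability at least $1/\ln n$. It remains to bound $\prod_{i<J}q_i$ from below.

Lemma~\ref{le:tube} gives $q_i\ge e^{-C_R\Gamma}-C_R\Sigma_3r^{-3/2}$, where $\Gamma$ and $\Sigma_3$ refer to the block $(r,r']$. The event
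\[
\mathcal B_i:=\{C_R\Gamma>\tfrac18\ln r\}\cup\{\Sigma_3>r^{5/4}\}
\]
has $\p$-probability $O((\ln r)^{-2})$. The $r_i$ are geometric and $r_J\to\infty$, so w.h.p.\ no $\mathcal B_i$ occurs. Off $\mathcal B_i$ we have $-\ln q_i\le C_R\Gamma+1$. Hence the variables $\one_{\mathcal B_i^c}\ln q_i$ are uniformly integrable. By \eqref{eq:weak} and the $L^1$ convergence in \eqref{eq:MM},
\[
\E\big[(-\ln q_i/\ln R-\gamma)^+;\ \mathcal B_i^c\big]\le\epsilon_R+o(1),
\]
uniformly in $i<J$. By Markov's inequality and $R^J\le n$, we get $\prod_{i<J}q_i\ge n^{-\gamma-\delta/2}$ outside an event of probability $2\epsilon_R/\delta+o(1)$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:tube}]
Let $T:=V_N/N$, and let $h$ be the piecewise linear function on $[0,T]$ with $h(V_j/N)=(jz/N-f_j)/\sqrt N$. By \eqref{eq:Sak} with $y=\eta\sqrt N/2$ and scaling, it suffices to prove
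\begin{equation}\label{eq:tubeBM}
P\Big(\sup_{[0,T]}|B-h|\le\frac1{2A},\ |B_T-h(T)|\le\frac\eta2\Big)\ge\eta e^{-C_A\Gamma}.
\end{equation}
Since $V_j-V_i\ge c(j-i)$, the function $h$ is $\frac13$-H\"older with constant $C(A+\omega)$. Its linear interpolation $\tilde h$ on a regular grid of $[0,T]$, with mesh of order $c_A(1+\omega)^{-3}$, satisfies $|h-\tilde h|\le1/(4A)$ and $\int_0^T(\tilde h')^2\le C_A\Gamma$.

Let $\mathcal D$ be the set of paths bounded by $1/(4A)$ and ending in $[-\eta/2,\eta/2]$. As $\mathcal D$ is symmetric, the Cameron--Martin formula and Jensen's inequality give $P(B-\tilde h\in\mathcal D)\ge e^{-\frac12\int(\tilde h')^2}P(B\in\mathcal D)$. By the Khatri--\v Sid\'ak inequality, $P(B\in\mathcal D)$ is at least the product of the probabilities of its two conditions, and hence at least $\eta e^{-C_A(1+T)}$. This proves \eqref{eq:tubeBM}.
\end{proof}

\subsection{An annealed estimate}
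For Theorem~\ref{th:as}(a) we need a bound to which the Borel--Cantelli lemma applies.

\begin{lemma}\label{le:annealed}
If $v_0>v_c$, then $\E\,Q\big(Y_1+\dots+Y_j\le L\ \forall j\le n\big)\le CL/\sqrt n$ for all $n,L\ge1$.
\end{lemma}
\begin{proof}
We work under the joint law $\mathbf P$ of $\xi$ and $(\tau_k)$. Apply Lemma~\ref{le:env}(c),(d) to $U_k=W(k+1)-W(k)$, and set
\[
\Delta_k:=\lambda_0(\tau_{k+1}-Q[\tau_{k+1}])-D_k=Y_{k+1}+\Theta_{k+1}-\Theta_k.
\]
Let $\mathcal G_k$ be generated by $\F^k$ and $(\tau_j)_{j>k}$. Then $\Delta_k$ is $\mathcal G_k$-measurable, $\mathbf E[\Delta_k\mid\mathcal G_{k+1}]=0$, and $\mathbf P(\Delta_k\ge1\mid\mathcal G_{k+1})\ge c$. Put $\rho_j:=\max_{0\le i\le j}\sum_{0\le k<i}\Delta_k$. Since $\Theta$ is bounded, it suffices to bound $\mathbf P(\rho_n\le L)$.

We have $\rho_{j+1}=(\Delta_0+\rho_j')^+$, where $\rho_j'$ is $\mathcal G_1$-measurable and has the law of $\rho_j$. The function $\chi(r):=\int_0^{r^+}\min\{y,L+1\}\dd y$ is convex, with $\chi''=1$ on $(0,L+1)$. Conditioning on $\mathcal G_1$ therefore gives
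\[
\mathbf E\chi(\rho_{j+1})\ge\mathbf E\chi(\rho_j)+c\,\mathbf P(\rho_j\le L).
\]
We sum over $j<n$ and use $\rho_j\le\rho_n$ and Doob's inequality. This yields $cn\,\mathbf P(\rho_n\le L)\le(L+1)\mathbf E\rho_n\le CL\sqrt n$.
\end{proof}

\section{Log-distance of the fronts}\label{sec:log}
Set $\kappa:=\frac12+2\gamma$. In Sections~\ref{sec:upper} and~\ref{sec:lower} we write $n:=\lfloor v_0t/3\rfloor$ and $\ell:=\ln\ln n$.

\subsection{Upper bound for the solution to F-KPP}\label{sec:upper}
Let $L>0$ and $s>0$, and let $k$ be an integer with $0\le k\le y$. Let $T$ be the first of the times $H_k,\dots,H_0$ at which $Z<-L$, and $T:=H_0$ if there is none. On $\{T>s\}$ we have $w_0(X_s)=0$. So \eqref{eq:FKw} at $T\wedge s$, together with $w\le1$, gives
\begin{equation}\label{eq:stop}
w(s,y)e^{Z(s,y)}\le e^{-L}+Q_y\big(Z_{H_0}\le0,\ Z_{H_j}\ge-L\ \ \forall\,0\le j\le k\big).
\end{equation}
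On the last event,
\begin{equation}\label{eq:conseq}
Z_{H_0}\in[-L,0]\qquad\text{and}\qquad Y_1+\dots+Y_j=Z_{H_0}-Z_{H_j}\le L\quad\text{for }j\le k.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $\delta>0$. W.h.p., for all $y\in\R$ and all $s$ with $|s-t|\le(\ln t)^5$,
\[
w(s,y)\le t^{-\kappa+\delta}e^{-Z(s,y)}+t^{-1}.
\]
\end{proposition}
\begin{proof}
Let $L:=(\ln t)^2$. By \eqref{eq:apriori} we may assume $|Z(s,y)|\le L$. Then $|y-x_t|\le C(\ln t)^5$ by \eqref{eq:slope}. We use \eqref{eq:stop} with $k:=x_t-\lceil(\ln t)^6\rceil$, and take $\alpha$ from Proposition~\ref{prop:barrier}(a) with $\delta/3$ in place of $\delta$.

We have $Z_{H_k}\le C(\ln t)^6+\lambda_0H_k$. Under $Q_y$, the time $H_k$ is stochastically dominated by the sum of the $\tau_j$ with $|j-x_t|\le(\ln t)^6+1$. For any fixed $p$, the $p$-th $Q$-moment of this sum is w.h.p.\ at most $t$, by Lemmas~\ref{le:env}(b) and~\ref{le:contig}. Choosing $p$ large, we get $Q_y(Z_{H_k}>n^\alpha/2)\le t^{-\kappa}$, uniformly in $(s,y)$.

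If $Z_{H_k}\le n^\alpha/2$, the event in \eqref{eq:stop} implies the following.
\begin{enumerate}[(i)]
\item The partial sums of $Y_k,Y_{k-1},\dots,Y_{k-n+1}$ are at least $-n^\alpha$.
\item The partial sums of $-Y_1,\dots,-Y_n$ are at least $-n^\alpha$.
\item The sum $Y_{n+1}+\dots+Y_{k-n}$ lies in an interval of length $L$ determined by $H_k$ and the steps in (i) and (ii).
\end{enumerate}
By Proposition~\ref{prop:barrier}(a) and Lemma~\ref{le:contig}, w.h.p.\ the independent events (i) and (ii) each have probability at most $n^{-\gamma+\delta/3}$. Neither depends on $(s,y)$. By \eqref{eq:KR}, the conditional probability of (iii) is at most $CL/\sqrt t$. Hence
\[
w(s,y)e^{Z(s,y)}\le e^{-L}+t^{-\kappa}+CLt^{-\kappa+2\delta/3}\le t^{-\kappa+\delta}.\qedhere
\]
\end{proof}

\subsection{Lower bound for the solution to F-KPP}\label{sec:lower}
\begin{proposition}\label{prop:lower}
Let $\delta\in(0,\frac1{10})$ and $A>0$, and set
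\[
t':=t-A\delta\ln t,\qquad x:=x_t-\big\lfloor\mu_0^{-1}(\kappa-3\delta+\lambda_0A\delta)\ln t\big\rfloor.
\]
Then w.h.p.\ $w(t',x)\ge t^{-7\delta}$.
\end{proposition}
\begin{proof}
We work under $Q_x$ with $Z_r=Z(t'-r,X_r)$. By \eqref{eq:slope},
\begin{equation}\label{eq:Z0}
Z_0=-(\kappa-3\delta+o_\p(1))\ln t.
\end{equation}
Let $\mathcal E$ be the event that $Z_{H_0}\in[-\lambda_0-\ell,-\lambda_0]$ and
\[
Z_{H_j}\ge\begin{cases}
Z_0+(x-j)^{1/3}-\ell,&x-n\le j\le x,\\
t^{1/3},&n\le j\le x-n,\\
j^{1/3}-3\ell,&0\le j\le n.
\end{cases}
\]

\emph{Step 1: w.h.p.\ $Q_x(\mathcal E)\ge ct^{-\kappa-3\delta}$.}
Impose the event of Proposition~\ref{prop:barrier}(b) on the blocks $Y_x,\dots,Y_{x-n+1}$ and $-Y_1,\dots,-Y_n$. By that proposition and Lemma~\ref{le:contig}, w.h.p.\ this has probability at least $n^{-2\gamma-2\delta}$. The totals $S'$ and $S''$ of these blocks lie in $[2\varsigma\sqrt n,3\varsigma\sqrt n]$, so
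\[
z:=S''-S'-Z_0-\lambda_0-\ell
\]
satisfies $|z|\le2\varsigma\sqrt n$. Let $S_j$ be the partial sums of the middle block $Y_{x-n},\dots,Y_{n+1}$, of length $N:=x-2n\sim n$. Then $\mathcal E$ occurs as soon as
\begin{equation}\label{eq:middle}
\max_{j\le N}|S_j-jz/N|\le\varsigma\sqrt n\qquad\text{and}\qquad S_N\in[z,z+\ell].
\end{equation}

To estimate the probability of \eqref{eq:middle} uniformly in $z$, we set aside the last $N':=\lfloor\sqrt t\rfloor$ steps. The first $N-N'$ steps form part of the deterministic block with indices $1,\dots,4n$, which has comparable length. For them, $\Gamma=O_\p(1)$ and $\Sigma_{12}=O_\p(t)$. By Lemma~\ref{le:tube} with $p=12$, they stay within $\varsigma\sqrt n/3$ of the straight line from $0$ to $z$, and end within $t^{1/4}$ of $z$, with probability at least
\[
ct^{-1/4}e^{-C\Gamma}-O_\p(t^{-2}).
\]
The last $N'$ steps have the deterministic indices $n+N',\dots,n+1$. Since $\ell\to\infty$, \eqref{eq:BE} shows that w.h.p.\ they bring the walk into $[z,z+\ell]$ with probability at least $t^{-1/4}$. By Kolmogorov's inequality, their partial sums exceed $\varsigma\sqrt n/3$ in modulus with probability $O_\p(t^{-1/2})$. So w.h.p.\ \eqref{eq:middle} has probability at least $t^{-1/2-\delta}$.

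\emph{Step 2: w.h.p., on $\mathcal E$ we have $\int_0^{H_0}w(t'-r,X_r)\dd r\le C\ell^4$.}
For $r\in[H_j,H_{j-1}]$ we have $X_r\ge j-1$, so Lemma~\ref{le:env}(a) gives
\begin{equation}\label{eq:between}
Z_r\ge Z_{H_j}-C+\lambda_0(r-H_j).
\end{equation}
By \eqref{eq:apriori}, the integral over $[H_j,H_{j-1}]$ is thus at most $C\min\{e^{-Z_{H_j}},1+Z_{H_j}^-\}$. Among the indices $j\le n$, there are $O(\ell^3)$ with $j^{1/3}\le6\ell$. Each of these contributes $O(\ell)$, and the others contribute $O(1)$ in total. Let $j_*:=x-\lceil(\ln t)^4\rceil$. For $n<j\le j_*$ we have $Z_{H_j}\ge c(x-j)^{1/3}$, so these indices also contribute $O(1)$.

The times $r\le H_{j_*}$ remain. If $r>(\ln t)^{9/2}$, then $Z_r\ge Z_0-C(\ln t)^4+\lambda_0r\ge\lambda_0r/2$, and \eqref{eq:apriori} suffices again. If $r\le(\ln t)^{9/2}$, then $Z_r$ may be negative, and we use Proposition~\ref{prop:upper} instead. We have $Z_r\ge Z_0-\ell-C$ by \eqref{eq:between}, so \eqref{eq:Z0} gives
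\[
w(t'-r,X_r)\le t^{-\kappa+\delta}e^{-Z_r}+t^{-1}\le t^{-\delta}.
\]
These times contribute $o(1)$.

\emph{Step 3.} On $\mathcal E$ we have $t'-H_0\ge1$, and hence $w(t'-H_0,0)\ge c$. By \eqref{eq:FKw}, the bound $\mathcal K\le Cw$ and the first two steps, w.h.p.
\[
w(t',x)\ge c\,e^{-Z_0}e^{-C\ell^4}Q_x(\mathcal E)\ge t^{-7\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The assertion on $\mb(t)$ follows from Proposition~\ref{prop:PAM} and \eqref{eq:slope}. Proposition~\ref{prop:upper} at $(s,y)=(t,m(t))$ shows that w.h.p.\ $Z(t,m(t))\le-(\kappa-2\delta)\ln t$. By \eqref{eq:slope}, this gives
\[
m(t)\le x_t-(\kappa/\mu_0-C\delta)\ln t.
\]
For the converse, take $A$ in Proposition~\ref{prop:lower} to be eight times the constant $C$ of Lemma~\ref{le:spread}(b) with $h=\varepsilon$. That lemma, with $\rho=t^{-7\delta}$, then gives $w(t,x)\ge\varepsilon$. Hence w.h.p.
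\[
m(t)\ge x\ge x_t-(\kappa/\mu_0+C\delta)\ln t.
\]
Since $\delta$ is arbitrary and $\kappa=(1+4\gamma)/2$, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{th:as}}
(a) By Lemma~\ref{le:annealed}, Markov's inequality and the Borel--Cantelli lemma, almost surely every large power of two $n$ satisfies
\[
Q\big(Y_1+\dots+Y_j\le(\ln n)^3\ \forall j\le n\big)\le(\ln n)^5n^{-1/2}.
\]
Given $t$, let $n$ be the largest power of two below $v_0t/4$. By \eqref{eq:LLN} we may apply \eqref{eq:stop} with $s=t$, $y=m(t)$, $k=2n$ and $L=(\ln t)^2$. We use \eqref{eq:conseq}, and \eqref{eq:KR} for $Y_{n+1}+\dots+Y_{2n}$, to obtain
\[
\varepsilon e^{Z(t,m(t))}\le e^{-L}+C(\ln t)^7/t.
\]
With Proposition~\ref{prop:PAM}, this yields $\Phi(\mb(t))-\Phi(m(t))\ge(\frac12-o(1))\ln t$ almost surely. By Lemma~\ref{le:env}(a), it follows that $\mb(t)>m(t)$ for large $t$, and the bound $|a|\le\sqrt{2(\lambda_0-\ei)}$ gives the claim.

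(b) Let $c_*:=2\gamma/\mu_0$. By Theorem~\ref{th:main}, the ratio converges a.s.\ to $c_*$ along a deterministic sequence, so we only have to exclude convergence to $c_*$. We will find times during which $\mb$ crosses a slow stretch while $m$ crosses a typical one.

\emph{Slow stretches.} For large $r\in\N$, the event $\{\E[\Phi(r)\mid\F_{[0,r]}]\ge\mu_0r+\sigma\sqrt r/3\}$ has probability at least $1/4$, by Lemma~\ref{le:env}(c),(d). Fix a large $r$ and put $r_1:=r+k_1$. On this event $\Phi(r_1)\ge(1+\delta)\mu_0r_1$, for some fixed $\delta\in(0,1)$. Let $L=jr_1$ with $j\in\N$. Intersecting $j$ translates and using \eqref{eq:half}, we obtain an event $\mathcal S\in\F_{[0,L]}$ with
\[
\p(\mathcal S)\ge8^{-j}\qquad\text{and}\qquad\Phi(L)\ge(1+\delta)\mu_0L\ \text{ on }\mathcal S.
\]

\emph{Typical stretches.} Put $T:=(1+\delta/2)L/v_0$. Let $w^\circ$ solve \eqref{KPP} on $[-KL,KL]$, with zero boundary values and initial condition $\frac12\one_{[-1,0]}$. At time $T$ and at points $y\in[0,2L]$, it differs from the solution on $\R$ by at most $e^{CT}P_y(H_{KL}\wedge H_{-KL}\le T)$. For a large fixed $K$, this tends to zero as $L\to\infty$. By \eqref{eq:LLN} at level $(1+\varepsilon)/2$, the event
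\[
\mathcal T:=\{w^\circ(T,y)\ge\varepsilon\text{ for some }y\ge(1+\delta/4)L\}\in\F_{[-KL,KL]}
\]
has probability at least $1/2$ for large $L$.

\emph{Comparison of the fronts.} For $n\in\N$, let $d:=\lfloor c_*\ln n\rfloor$ and $j:=\lfloor\eta\ln n\rfloor$. Here $\eta>0$ is so small that $KL\le d/2$ and $8^{-j}\ge n^{-1/2}$. By \eqref{eq:half}, the event $\{\theta_z\xi\in\mathcal T,\ \theta_{z+d}\xi\in\mathcal S\}$ has probability at least $n^{-1/2}/4$. It depends on a window of length $O(\ln n)$. By \eqref{eq:half} again, w.h.p.\ it occurs for some integer $z\in[n,2n]$. So almost surely it does for infinitely many $n$. For such $n$ and $z$, define $t_1,t_2$ by
\[
\lambda_0t_1=\Phi(z+d)+\tfrac12\ln n,\qquad\lambda_0t_2=\Phi(z+d+L)+\tfrac12\ln n.
\]
Then $t_2-T-t_1\ge\delta L/(2v_0)$. Proposition~\ref{prop:PAM} and Lemma~\ref{le:env}(d) give $\mb(t_1)=z+d+o(L)$ and $\mb(t_2)=z+d+L+o(L)$.

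Suppose that the ratio converges to $c_*$. Then $m(t_1)=z+o(L)$ and $m(t_2)=z+L+o(L)$. By the first relation and Lemma~\ref{le:spread}(b), we have $w(t_2-T,\cdot)\ge\frac12$ on $[z-1,z]$. Since $\theta_z\xi\in\mathcal T$, the comparison principle gives $m(t_2)\ge z+(1+\delta/4)L$. This contradicts the second relation.\qed

\section{Polynomial distance of the fronts}
In Sections~\ref{sec:eigen}--\ref{sec:proofsub} we assume $\lambda_*=\es$ and $v_0<v_c$. Then $\lambda_0=\es$ is admissible, $\E[g(0)]=1/v_c$, and $\es/v_c<\mu_0$.

\subsection{Eigenvalues and passage times}\label{sec:eigen}
Let $\Lambda(I)=\Lambda_1(I)>\Lambda_2(I)>\cdots$ be the Dirichlet eigenvalues of $\mathcal H$ on $I$. They satisfy
\begin{equation}\label{eq:weyl}
\Lambda_i(I)\le\es-\pi^2i^2/(2|I|^2).
\end{equation}
Let $\mathcal N_I(\lambda)$ be the number of eigenvalues exceeding $\lambda$. For $\lambda>\Lambda(I)$, put $\Tr_\lambda(I):=\sum_i(\lambda-\Lambda_i(I))^{-1}$. For $x\le y<b$ and $\lambda>\Lambda([x,b])$, define
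\[
\Psi_\lambda(x,y):=-\ln E_y\Big[\exp\Big\{\int_0^{H_x}(\xi(B_s)-\lambda)\dd s\Big\};\ H_x<H_b\Big].
\]
This quantity is concave in $\lambda$ and additive over adjacent intervals, and $\Psi_{\es}(x,y)\ge\Phi(y)-\Phi(x)$.

\begin{lemma}\label{le:spec}
\begin{enumerate}[(a)]
\item $\partial_\lambda\Psi_\lambda(x,y)\le\Tr_\lambda([x,b])$ and $-\partial_\lambda^2\Psi_\lambda(x,y)\le\sum_i(\lambda-\Lambda_i([x,b]))^{-2}$.
\item $\Tr_{\es}(I)\le\int_Ig$.
\item There is an absolute constant $C_0$ such that, with $J_i:=[iL/2,iL/2+L]$,
\[
\mathcal N_I(\lambda+C_0L^{-2})\le\sum_{i\in\Z}\mathcal N_{J_i\cap I}(\lambda).
\]
In particular, some interval $J\subset I$ of length at most $L$ has $\Lambda(J)\ge\Lambda(I)-C_0L^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi_\lambda$ solve $\mathcal H\varphi=\lambda\varphi$ with $\varphi(b)=0$ and $\varphi'(b)=-1$. Then $\Psi_\lambda(x,y)=\ln\varphi_\lambda(x)-\ln\varphi_\lambda(y)$. The function $\lambda\mapsto\varphi_\lambda(y)$ is entire of order $1/2$, with simple zeros at the $\Lambda_i([y,b])$. Hadamard's factorization gives $\partial_\lambda\ln\varphi_\lambda(y)=\Tr_\lambda([y,b])$, and (a) follows.

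Differentiating the equation in $\lambda$ and integrating the Wronskian of $\varphi_\lambda$ and $\partial_\lambda\varphi_\lambda$, we obtain
\[
-\partial_y\Tr_\lambda([y,b])=2\int_y^be^{-2\Psi_\lambda(y,z)}\dd z.
\]
At $\lambda=\es$ this is at most $g(y)$. The trace vanishes as $y\uparrow b$ by \eqref{eq:weyl}, which proves (b).

For (c), choose $\chi_i$ supported in $J_i$ with $\sum\chi_i^2=1$ and $|\chi_i'|\le C/L$. The IMS localization formula gives $\langle f,\mathcal Hf\rangle\le\sum_i\langle\chi_if,\mathcal H\chi_if\rangle+C_0L^{-2}\langle f,f\rangle$. Now apply the min-max principle.
\end{proof}

\subsection{Choice of scales}
The next lemma finds scales at which a region far behind the front is more favorable than the region around the front.

\begin{lemma}\label{le:scales}
Let $\alpha\in(0,1/8)$ and $\eta>0$, and write $I_n:=[4n,5n]$. There is $c>0$ such that, for infinitely many $n$ and suitable deterministic $\nu_n\in(\es/2,\es)$, the event
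\[
\mathcal E_n:=\big\{\Lambda([n,3n])\ge\nu_n+cn^{-\alpha},\ \ \Lambda(I_n)<\nu_n,\ \ \Tr_{\nu_n}(I_n)\le(1/v_c+\eta)n\big\}
\]
has probability at least $1/16$.
\end{lemma}
\begin{proof}
Let $e_k$ be the smallest median of $\Lambda([0,2^k])$. Then $e_k$ increases to $\es$, and we first show that it does so slowly. By Lemma~\ref{le:env}(a), w.h.p.\ $\int_{i-1}^ig\le n^{\alpha/10}$ for all $1\le i\le n$. Lemma~\ref{le:spec}(b) then gives $\es-\Lambda(J)\ge cn^{-3\alpha/10}$ for all $J\subset[0,n]$ of length at most $n^{\alpha/5}$. By Lemma~\ref{le:spec}(c), w.h.p.\ $\es-\Lambda([0,n])\ge n^{-\alpha/2}$.

Consequently $e_k+2^{-\alpha k}<\es$ for all $k$ beyond some $k_0$. As this sequence tends to $\es$, there are infinitely many $k$ with
\[
e_k-e_j\ge2^{-\alpha j}-2^{-\alpha k}\ge c2^{-\alpha j}\qquad\text{for all }k_0\le j<k.
\]
For such $k$, put $n:=2^{k-1}$ and $\nu_n:=(e_k+e_{k-1})/2$. By \eqref{eq:half}, the event
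\[
\mathcal E_n':=\{\Lambda([n,3n])\ge e_k,\ \Lambda(I_n)\le e_{k-1}\}
\]
has probability at least $1/8$. It implies the first two conditions in $\mathcal E_n$.

To bound the trace, let $L_j:=2^{\alpha j}$ and $e_j':=e_j+C_0L_j^{-2}$. If $j_0$ is large, then for $j_0\le j<k$ we have $e_j'<\es$ and
\[
\nu_n-e_j'\ge\tfrac12(e_k-e_j)-C_0L_j^{-2}\ge c2^{-\alpha j}.
\]
Set $\pi_j:=\p(\Lambda([0,L_j])>e_j)$. Packing separated intervals of length $L_j$ into $[0,2^j]$ and using \eqref{eq:half}, we find $\frac12\le(1-\pi_j/2)^{c2^j/L_j}$. Thus $\pi_j\le CL_j2^{-j}$. By \eqref{eq:weyl}, an interval of length $L_j$ has at most $CL_j$ positive eigenvalues. So Lemma~\ref{le:spec}(c) gives $\E\,\mathcal N_{I_n}(e_j')\le Cn\pi_j\le Cn2^{-(1-\alpha)j}$.

On $\mathcal E_n'$, each eigenvalue of $I_n$ above $e'_{j_0}$ lies in $(e'_j,e'_{j+1}]$ for some $j_0\le j\le k-2$. Hence
\[
\E\Big[\sum_{i:\Lambda_i(I_n)>e'_{j_0}}\frac1{\nu_n-\Lambda_i(I_n)};\ \mathcal E_n'\Big]\le Cn\sum_{j\ge j_0}2^{-(1-2\alpha)j}.
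\]
Fix $j_0$ so that the right-hand side is at most $\eta n/64$. The probability that $\mathcal E_n'$ occurs and these eigenvalues contribute more than $\eta n/2$ is then at most $1/32$. Since $\nu_n\to\es>e'_{j_0}$, the remaining eigenvalues contribute at most $(1+o(1))\Tr_{\es}(I_n)$. By Lemma~\ref{le:spec}(b) and the ergodic theorem, this is at most $(1/v_c+o_\p(1))n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sub}}\label{sec:proofsub}
Fix $0<\alpha<\min\{\delta,1/8\}$, and $\eta\in(0,\frac1{10})$ with
\begin{equation}\label{eq:eta}
\es\,(1/v_c+\eta)<(1-3\eta)\mu_0.
\end{equation}
For $n$ as in Lemma~\ref{le:scales}, put $b:=5n$, $\nu:=\nu_n$, $t:=(5-2\eta)n/v_0$ and $x:=m(t)$. We claim that almost surely, for all large such $n$,
\begin{equation}\label{eq:goal}
\mb(t)-m(t)\ge cn^{1-\alpha}\quad\text{on }\mathcal E_n.
\end{equation}
This proves the theorem. Indeed, $\p(\mathcal E_n)\ge1/16$ and $\mathcal E_n\in\F_{[n,5n]}$, so by \eqref{eq:half} along a sparse subsequence, a.s.\ infinitely many $\mathcal E_n$ occur.

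Assume $\mathcal E_n$. By \eqref{eq:LLN}, $x\in[(5-3\eta)n,(5-\eta)n]$ for large $n$. Define
\[
T_*:=\max\big\{\Psi_\lambda(0,x)/\lambda:\ \lambda\ge\Lambda([0,b])+n^{-1/4}\big\},
\]
and let $\hat\lambda$ be a maximizer. Comparison with constant potentials gives $\Psi_\lambda(0,x)\le\sqrt{2\lambda}\,b$ and $\Psi_{\es+1}(0,x)\ge\sqrt2\,x$. So the maximum is attained, $T_*\le Cn$, and
\[
\nu+cn^{-\alpha}\le\hat\lambda\le C.
\]
We show that $u$ reaches $x$ by about time $T_*$, whereas $w$ needs much longer.

\emph{Step 1: $t\ge T_*+cn^{1-\alpha}$.}
The function $h(\lambda):=\lambda\,\partial_\lambda\Psi_\lambda(4n,x)-\Psi_\lambda(4n,x)$ is non-increasing on $[\nu,\infty)$. By concavity, Lemma~\ref{le:spec}(a) and \eqref{eq:eta},
\[
h(\nu)\le\es\,\partial_\lambda\Psi_\nu(4n,x)-\Psi_{\es}(4n,x)\le\es\,\Tr_\nu(I_n)-\big(\Phi(x)-\Phi(4n)\big)\le-cn.
\]
The derivative of $\Psi_\lambda(4n,x)/\lambda$ is $h(\lambda)/\lambda^2$. Integrating it from $\nu$ to $\hat\lambda$, we get
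\begin{equation}\label{eq:gain}
\frac{\Psi_{\hat\lambda}(0,4n)}{\hat\lambda}+\frac{\Psi_\nu(4n,x)}\nu\ge T_*+cn^{1-\alpha}.
\end{equation}

In the Feynman-Kac formula for $w(s,4n)$, stop the path at $H_0\wedge H_b\wedge s$. Use $w\le1$ at the origin, and \eqref{eq:apriori} together with $\xi\le\es$ at $b$. Since also $w(s,4n)\le1$, we obtain
\begin{align*}
w(s,4n)&\le\min\big\{1,e^{\hat\lambda s-\Psi_{\hat\lambda}(0,4n)}\big\}+Ce^{\es s-\Phi(b)}\\
&\le\exp\big\{\nu\big(s-\Psi_{\hat\lambda}(0,4n)/\hat\lambda\big)\big\}+Ce^{\es s-\Phi(b)}.
\end{align*}
The second line uses $\min\{1,e^r\}\le e^{r\nu/\hat\lambda}$; this is where the saturation of $w$ enters. Next, start at $x$ and stop at $H_{4n}\wedge H_b\wedge t$. The last display and \eqref{eq:gain} give
\[
\varepsilon\le w(t,x)\le\exp\{\nu(t-T_*-cn^{1-\alpha})\}+Ce^{\es t-\Phi(b)}.
\]
Since $\es t-\Phi(b)=-(2\eta\mu_0+o(1))n$, the assertion of Step 1 follows.

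\emph{Step 2: $u(t_1,x)\ge1$ for some $t_1\in[1,T_*+Cn^{3/4}]$.}
Consider the probability measure with density proportional to $e^{\int_0^{H_0}(\xi(B_r)-\hat\lambda)\dd r}\one_{\{H_0<H_b\}}$ with respect to $P_x$. Under it, $H_0$ has mean $\bar T:=\partial_\lambda\Psi_{\hat\lambda}(0,x)$. Its variance is at most $Cn^{3/2}$, by Lemma~\ref{le:spec}(a) and \eqref{eq:weyl}. For $s:=\bar T+C_1n^{3/4}$ with $C_1$ large, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
E_x\big[e^{\int_0^{H_0}\xi(B_r)\dd r};\ H_0\le s-1\big]\ge\tfrac12\exp\{-\hat\lambda(T_*-\bar T)-Cn^{3/4}\}.
\end{equation}
Maximality of $\hat\lambda$ implies $\bar T\le T_*$, with equality unless $\hat\lambda=\Lambda([0,b])+n^{-1/4}$. We let the path spend the missing time $T_*-\bar T$ in the most favorable region.

Put $L:=\lceil n^{1/8}\rceil$. By Lemma~\ref{le:spec}(c), there is $J\subset[0,b]$ of length at most $L$ with $\Lambda(J)\ge\Lambda([0,b])-C_0n^{-1/4}$. Whether or not $\bar T=T_*$, we then have
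\begin{equation}\label{eq:slack}
(\hat\lambda-\Lambda(J))(T_*-\bar T)\le Cn^{3/4}.
\end{equation}
As $\alpha<1/4$, we also have $\Lambda(J)>\nu>\Lambda(I_n)$. So $J\not\subset I_n$, and therefore $J\subset[0,x]$.

Let $z$ be a maximum point of the principal eigenfunction of $J$. Apply Lemma~\ref{le:spread}(a) $L$ times, and then use this eigenfunction to form a subsolution. This gives
\[
u(r+L+s',z)\ge e^{\Lambda(J)s'-CL}u(r,z),\qquad r\ge1,\ s'\ge0.
\]
Every path from $x$ to $0$ passes through $z$. By the strong Markov property at $H_z$ and $H_0$, and since $u(r,0)\ge c$ for $r\ge1$, we get
\[
u(s+L+s',x)\ge c\,e^{\Lambda(J)s'-CL}E_x\big[e^{\int_0^{H_0}\xi(B_r)\dd r};\ H_0\le s-1\big].
\]
Take $s':=T_*-\bar T+C_2n^{3/4}$. For large $C_2$, \eqref{eq:cheb} and \eqref{eq:slack} show that the right-hand side is at least $1$.

The two steps give $t-t_1\ge cn^{1-\alpha}$. By Lemma~\ref{le:spread}(b), $\mb(t)\ge x+cn^{1-\alpha}$, which is \eqref{eq:goal}.\qed

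\subsection{Remarks on $v_c$, $v_0$ and $\beta$}\label{sec:remarks}
We finish with criteria and examples for the hypotheses of the three theorems.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[(a)]
\item If $\lambda_*<2\,\E[\xi(0)]$, then $v_0>v_c$.
\item If $\xi$ is non-constant, $\lambda_*=\es$ and $v_0>v_c$, then $\beta>0$ and $\sigma>0$.
\item Each of the cases $v_0>v_c$, $v_0=v_c$ and $v_0<v_c$ occurs for a non-constant potential with finite range of dependence and $\lambda_*=\es$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\lambda>\lambda_*$. Averaging the equations for $a$ and $\ln g$ gives $\E[a(0)^2]=2(\lambda-\E[\xi(0)])$ and $\mu=\E[1/g(0)]$. By Jensen's inequality, $\mu\mu'\ge1$; compare the inequality of Deift and Simon \cite{DeS}. Thus $\lambda\mu'/\mu\ge\lambda/\E[a(0)^2]>1$ for $\lambda<2\E[\xi(0)]$, and so $\lambda_0>\lambda_*$.

(b) We first find arbitrarily long intervals $J$ with $\int_J(\es-\xi)\le1$. Since $\lambda_*=\es$, for every $\delta>0$ there is $f\ne0$ with $\frac12\int(f')^2+\int(\es-\xi)f^2<\delta\int f^2$. The same inequality holds on some cell $J$ of a partition of $\R$ into intervals of length $L$. If $\delta L^2$ is small, then $f^2\ge\frac1{2L}\int_Jf^2$ on $J$, and hence $\int_J(\es-\xi)\le2\delta L$.

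Put $a_*:=\sqrt{2(\lambda_0-\es)}>0$. As $\xi\le\es$, we have $a\ge a_*$ and $g\le1/a_*$. As $\xi$ is non-constant, $\mu_0>a_*$, and so $\lambda_0=\mu_0/\E[g(0)]>a_*^2$. Integrating the equations for $a$ and $g$ over $J$ gives $\int_Ja=a_*L+O(1)$ and $\int_Jg=L/a_*+O(1)$. Hence both $\Phi(x)-\mu_0x$ and $W(x)$ have unbounded increments. If $\sigma$ or $\beta$ were zero, the corresponding $D_k$ in Lemma~\ref{le:env}(c) would vanish, and these increments would be bounded by Lemma~\ref{le:env}(d).

(c) Let $(z_i)$ be a homogeneous Poisson process. Let $\chi:\R\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on $[-1,1]$, and put $\xi(x):=\ei+\max_i\chi(x-z_i)$. Then $\lambda_*=\es=\ei+1$. The numbers $\mu(\es)$ and $\mu'(\es)$ do not depend on $\ei$. As the intensity decreases to zero, they tend to $\sqrt2$ and $1/\sqrt2$, by thinning and dominated convergence. Fix an intensity with $\mu'(\es)<\mu(\es)$. Then $(\ei+1)\mu'(\es)-\mu(\es)$ is negative for small $\ei$, vanishes at one value, and is positive beyond it. These are the three cases.
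\end{proof}

\appendix
\section{Proof of Lemma~\ref{le:env}}\label{sec:app}
Here $\lambda$ is any admissible parameter, and we write $\Phi$ for $\Phi_\lambda$. If $\lambda>\lambda_*$, all $L^p$ estimates below also hold for $p=\infty$, locally uniformly in $\lambda$. This gives (d).

\subsection{Decay}
Let $\lambda>\lambda_*$, and let $\chi$ be a translate of a fixed smooth cutoff, with $\chi(x)=1$ and $\chi=0$ beyond $x+1$. On $[x,b]$, the function $y\mapsto E_y[e^{\int_0^{H_x}(\xi(B_s)-\lambda)\dd s};H_x<H_b]$ equals $\chi+(\lambda-\mathcal H)^{-1}(\mathcal H-\lambda)\chi$, with the Dirichlet resolvent. Its $L^2$ norm is at most $C(1+(\lambda-\lambda_*)^{-1})$. Letting $b\to\infty$, we see that $\Phi$ is finite and $g\le C$. For $\lambda=\es$, finiteness of $\Phi$ is clear.

In both cases $e^{-\Phi}$ solves $\mathcal H\varphi=\lambda\varphi$, which is the equation for $a$. A solution with $|a|>\sqrt{2(\lambda-\ei)}$ at some point blows up in one direction. This gives the bound on $a$, and hence $g\ge c$. We claim that
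\begin{equation}\label{eq:decay}
\Phi(y)\ge-C\qquad\text{and}\qquad\|e^{-\Phi(y)}\|_p\le Ce^{-c_py},\qquad y\ge0.
\end{equation}
For $\lambda>\lambda_*$, the equation $g'=2ag-2$ reads $a=1/g+\frac12(\ln g)'$, so that $\Phi(y)\ge cy-C$. For $\lambda=\es$, the function $\Phi$ is non-decreasing, and
\[
\Phi(k+1)-\Phi(k)\ge-\ln E_{k+1}\Big[\exp\Big\{\int_0^{H_k\wedge H_{k+2}}(\xi(B_s)-\es)\dd s\Big\}\Big].
\]
The right-hand side is $\F_{[k,k+2]}$-measurable. It is positive with positive probability, because $\xi$ is non-constant. By \eqref{eq:half} and comparison with a binomial variable, $\p(\Phi(y)\le cy)\le Ce^{-cy}$. This proves \eqref{eq:decay}, and the rest of (a) follows.

\subsection{Passage times}
Formula \eqref{eq:green} with $f=1$ gives $Q[\tau_1]=\int_0^1g$. Kac's moment formula reads
\[
Q_x[H_0^j]=j\,Q_x\Big[\int_0^{H_0}Q_{X_s}[H_0^{j-1}]\dd s\Big].
\]
By induction, using \eqref{eq:green}, \eqref{eq:decay} and the inequalities of Minkowski and H\"older, we get $\|Q_x[H_0^j]\|_p\le C_{j,p}(1+x)^j$ for $x\ge0$.

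For $r\ge0$ we have $Q[e^{-r\tau_1}]=\exp\{\Phi_\lambda(1)-\Phi_{\lambda+r}(1)\}$, which identifies the first two derivatives in $\lambda$. Tilting by $e^{-r\tau_1}$ decreases the moments of $\tau_1$, so we may differentiate under $\E$. The two lower bounds in (b) hold because the drift is bounded.

\subsection{Mixing}
Let $\tilde\xi$ be a conditionally independent copy of $\xi$ given $\F_{[0,r]}$, with associated functions $\tilde a$ and $\tilde g$. On $[0,r]$,
\[
(a-\tilde a)'=(a+\tilde a)(a-\tilde a),\qquad(g-\tilde g)'=2a(g-\tilde g)+2(a-\tilde a)\tilde g.
\]
Solve these equations backwards from $r$, and apply \eqref{eq:decay} and H\"older's inequality. This gives
\[
\|a(x)-\tilde a(x)\|_p+\|g(x)-\tilde g(x)\|_p\le C_pe^{-c_p(r-x)},\qquad0\le x\le r.
\]
Consequently $\|\Phi(r)-\E[\Phi(r)\mid\F_{[0,r]}]\|_p\le C_p$ and $\|U_0-\E[U_0\mid\F_{[0,r]}]\|_p\le C_pe^{-c_pr}$. Taking $r=k/2$ and using \eqref{MIX}, we obtain
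\[
\|\E[U_0\mid\F^k]\|_p\le C_pe^{-c_pk}+C\psi(k/2),
\]
which is summable over $k\ge2k_1$.

Following Gordin's method (see \cite[Chapter 5]{HH}), set $\Theta_k:=\sum_{j<k}\E[U_j\mid\F^k]$ and $D_k:=U_k+\Theta_k-\Theta_{k+1}$. The series converges in $L^p$, and $\E[D_k\mid\F^{k+1}]=0$. The invariance principle for stationary ergodic martingale differences and Burkholder's inequality \cite{HH} give the last assertions of (c) for sums taken from right to left. Stationarity and time reversal give them for sums taken from left to right.\qed

\begin{thebibliography}{99}
\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978).
\bibitem{BN} H. Berestycki and G. Nadin. Spreading speeds for one-dimensional monostable reaction-diffusion equations. \emph{J. Math. Phys.} 53 (2012).
\bibitem{Br} M. Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978).
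\bibitem{CDa} J. \v Cern\'y and F. Dalessi. Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations. arXiv:2601.09214.
\bibitem{CD} J. \v Cern\'y and A. Drewitz. Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model. \emph{Ann. Probab.} 48 (2020).
\bibitem{CDO} J. \v Cern\'y, A. Drewitz and P. Oswald. On the tightness of the maximum of branching Brownian motion in random environment. \emph{Ann. Probab.} 53 (2025).
\bibitem{CDS} J. \v Cern\'y, A. Drewitz and L. Schmitz. (Un-)bounded transition fronts for the parabolic Anderson model and the randomized F-KPP equation. arXiv:2102.01049.
\bibitem{DeS} P. Deift and B. Simon. Almost periodic Schr\"odinger operators III. \emph{Comm. Math. Phys.} 90 (1983).
\bibitem{DS} A. Drewitz and L. Schmitz. Invariance principles and Log-distance of F-KPP fronts in a random medium. arXiv:2102.01047, version of February 2021.
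\bibitem{Fr} M. Freidlin. \emph{Functional Integration and Partial Differential Equations}. Princeton University Press, 1985.
\bibitem{GF} J. G\"artner and M. Freidlin. On the propagation of concentration waves in periodic and random media. \emph{Soviet Math. Dokl.} 20 (1979).
\bibitem{HH} P. Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. The logarithmic delay of KPP fronts in a periodic medium. \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem{Kr} X. Kriechbaum. Tightness for branching random walk in a space-inhomogeneous random environment. arXiv:2408.01555.
\bibitem{MM1} B. Mallein and P. Mi\l o\'s. Brownian motion and random walk above quenched random wall. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018); arXiv:1507.08578.
\bibitem{MM2} B. Mallein and P. Mi\l o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.} 129 (2019).
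\bibitem{Pe} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{Sa} A.~I. Sakhanenko. Estimates in the invariance principle. \emph{Trudy Inst. Mat.} (Novosibirsk) 5 (1985). See also: Estimates in the invariance principle in terms of truncated power moments. \emph{Siberian Math. J.} 47 (2006).
\end{thebibliography}

\end{document}
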